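\documentclass[12pt]{amsart}
\usepackage[vmargin=1in,hmargin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sg}{\mathcal S^{*}_{\dagger}}
\newcommand{\Sgd}{\mathcal S'^{*}_{\dagger}}
\newcommand{\Sy}{\mathcal S^{*}}
\newcommand{\Syd}{\mathcal S'^{*}}
\newcommand{\MM}{\mathcal M}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Modulation spaces as slices]{Modulation spaces as slices of
translation-modulation invariant Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimovski, Pilipovi\'c, Prangoski and Vindas attached a modulation space
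$\MM^F$ to each translation-modulation invariant Banach space of
ultradistributions $F$ on $\RR^{2d}$, proved that it is a space of the same
kind, and found its dual. We give a short proof of their theorem. After a
change of variables and a partial Fourier transform, $\MM^F$ becomes a slice
$\{f\,|\,f\otimes g\in X\}$, and the theorem follows from one application of
Fourier inversion. The same formula yields their theorem on completed tensor
products, without nuclearity and without the approximation property.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Dimovski, Pilipovi\'c,
Prangoski and Vindas on generalized modulation spaces
\cite[Theorem 4.8]{DPPV}. The method also proves the other theorem of that
paper, on tensor products \cite[Theorem 3.6]{DPPV}. Both are obtained in full
generality, the quasianalytic classes included.

Modulation spaces go back to Feichtinger \cite{F83}. The coorbit theory of
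Feichtinger and Gr\"ochenig \cite{FG} treats them as retracts of solid function
spaces on phase space; see also \cite{Gr}. In \cite{DPPV} the solid space is
replaced by an arbitrary translation-modulation invariant Banach space of
ultradistributions (TMIB) $F$. The proof given there computes the composition of
the short-time Fourier transform with its adjoint as a twisted convolution. This
operator is estimated on TMIB by Bochner integrals and on their duals by weak*
Pettis integrals, and the dual of $\MM^F$ is then found through the Hahn-Banach
and open mapping theorems. Debrouwere and Prangoski \cite{DP} have developed the
twisted convolution approach further. The tensor product theorem is deduced in
\cite{DPPV} from nuclearity and kernel theorems, and its projective case assumes
the approximation property. Feichtinger, Pilipovi\'c and Prangoski removed this
assumption, for distributions and for the symmetric classes, by proving that
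those TMIB always have the property \cite[Lemma 2.3 and the remark after it]{FPP};
see also \cite{F22}.

In Section \ref{TMI} we consider a TMIB $X$ in two groups of variables and its
slice $X_g=\{f\,|\,f\otimes g\in X\}$. By Fourier inversion, a rank one operator
acting in the second group of variables is an average of time-frequency shifts,
so it is bounded on $X$. It follows that $X_g$ is a TMIB. Its dual is a slice
of $X'$, because tensoring with a function and integrating against it are
transposes of each other. No twisted convolution is computed, no integral is
taken in a dual space, and no functional has to be extended. The same average,
with the uniqueness theorem for the Fourier transform, settles the tensor
products. In Section \ref{MS} we observe that modulation spaces are slices,
which proves the main theorem. Section \ref{more} shows that, conversely, every
TMIB of a symmetric class is a modulation space.

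The ingredients are classical. The averaging formula is the inversion formula of
the short-time Fourier transform, read as an operator on the window; in one group
of variables it underlies the minimality of Feichtinger's algebra \cite{F81},
\cite[Theorem 12.1.9]{Gr} and appears in \cite[Proposition 4.3]{DPPV}. The
factorization \eqref{factor} is \cite[Lemma 3.1.2]{Gr}. It is also the starting
point for metaplectic Wigner distributions \cite{CG}, and a related abstract
construction, with stability under change of window as a hypothesis, is
in \cite{MP}. The retract argument comes from \cite{FG}, and our injectivity
argument for tensor products is modelled on von Neumann's proof of the uniqueness
of the Schr\"odinger representation \cite{vN}. Our contribution is the reduction
to slices and the use of one formula for both theorems.

\section{Notation and Preliminaries}\label{notation}

The setting is that of \cite{DPPV}. The positive sequences $M_p$ and $A_p$ are
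log-convex, $M_0=M_1=A_0=A_1=1$, and there are $c_0,H,L\geq1$ with
\[
M_{p+q}\leq c_0H^{p+q}M_pM_q,\qquad p!\leq c_0L^pM_p,
\]
and likewise for $A_p$. Their associated functions are
$M(\rho)=\sup_p\ln_+(\rho^p/M_p)$ and $A(\rho)=\sup_p\ln_+(\rho^p/A_p)$. For
$\tau>0$ put
\[
\sigma_\tau(\varphi)=\sup_{\alpha,x}
\frac{\tau^{|\alpha|}e^{A(\tau|x|)}|\partial^\alpha\varphi(x)|}{M_{|\alpha|}}.
\]
The Gelfand-Shilov space $\Sg(\RR^n)$ is the projective limit (Beurling case) or
the inductive limit (Roumieu case) of the Banach spaces defined by these norms.
Here $*$ refers to $M_p$ and $\dagger$ to $A_p$. In the Beurling case either
symbol, or both, may be $\emptyset$. If $\dagger=\emptyset$, read $A(\tau\rho)$
as $\tau\ln(1+\rho)$. If $*=\emptyset$, read $M(\tau\rho)$ in the same way,
restrict the supremum to $|\alpha|\leq\tau$, and omit the factor
$\tau^{|\alpha|}/M_{|\alpha|}$. The strong dual is $\Sgd(\RR^n)$, the pairing
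$\langle\cdot,\cdot\rangle$ is bilinear, and $\hookrightarrow$ denotes a
continuous dense inclusion.

We write $\hat\varphi(\xi)=\int\varphi(t)e^{-2\pi it\cdot\xi}dt$,
$T_xf=f(\cdot-x)$, $M_\xi f=e^{2\pi i\xi\cdot(\cdot)}f$, and $U_z=M_\xi T_x$ for
$z=(x,\xi)$. The following standard facts are taken for granted (see
\cite{GS,PPV}): $\Sg\hookrightarrow\Sgd$; the Fourier transform is a topological
isomorphism of $\Sg$ onto $\mathcal S^\dagger_*$; and $U_z\varphi\in\Sg$ depends
continuously on $z$ and on $\varphi$, separately.

For $g\in\Sg(\RR^m)$, the definition of the norms shows that the mappings
\[
\chi\mapsto\chi\otimes g\qquad\text{and}\qquad
\Phi\mapsto R_g\Phi=\int_{\RR^m}\Phi(\cdot,s)g(s)\,ds
\]
are continuous between $\Sg(\RR^n)$ and $\Sg(\RR^{n+m})$. Each extends
continuously to ultradistributions as the transpose of the other:
\begin{equation}\label{transpose}
\langle f\otimes g,\Phi\rangle=\langle f,R_g\Phi\rangle,\qquad
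\langle R_gu,\chi\rangle=\langle u,\chi\otimes g\rangle .
\end{equation}
Clearly $R_h(f\otimes g)=\langle g,h\rangle f$. For $n=0$ we agree that
$R_gu=\langle u,g\rangle$.

Call a function $a\geq0$ \emph{$\dagger$-admissible} if
$a(x)\leq Ce^{A(\tau|x|)}$ for some $\tau$ and $C$ (in the Roumieu case: for each
$\tau$ and some $C=C_\tau$). Define \emph{$*$-admissible} functions in the same
way with $M$. Powers of $1+|x|$ are admissible. So are products of admissible
functions, since $2A(\rho)\leq A(H\rho)+\ln c_0$ \cite[Proposition 3.6]{Ko}.
Consequently $\varphi\mapsto\|a\varphi\|_{L^2}$ is a continuous seminorm on $\Sg$
if $a$ is measurable and $\dagger$-admissible.

The short-time Fourier transform (STFT) with window $g\in\Sg(\RR^n)$ is
$V_gf(z)=\langle f,\overline{U_zg}\rangle$. Its decay on test functions is well
known (cf.\ \cite{GZ}); we include the proof.

\begin{lemma}\label{decay}
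Let $a$ be $\dagger$-admissible and $b$ be $*$-admissible, both measurable. Then
$\varphi\mapsto\iint|V_g\varphi(x,\xi)|a(x)b(\xi)\,dx\,d\xi$ is a continuous
seminorm on $\Sg(\RR^n)$.
\end{lemma}

\begin{proof}
Polynomial factors can be absorbed into $a$ and $b$, so it suffices to bound the
supremum of the integrand. The function $a_1(t)=1+\sup_{|s|\leq2|t|}a(s)^2$ is
$\dagger$-admissible and $a(x)^2\leq a_1(t)a_1(t-x)$. Define $b_1$ likewise. The
Cauchy-Schwarz inequality and
$|V_g\varphi(x,\xi)|=|V_{\hat g}\hat\varphi(\xi,-x)|$ give
\[
\big(a(x)^2+b(\xi)^2\big)|V_g\varphi(x,\xi)|\leq
\|a_1\varphi\|_{L^2}\|a_1g\|_{L^2}+\|b_1\hat\varphi\|_{L^2}\|b_1\hat g\|_{L^2}.
\qedhere
\]
\end{proof}

\section{Slices and tensor products of translation-modulation invariant Banach
spaces}\label{TMI}

\begin{definition}[{\cite[Definition 3.1]{DPPV}}]\label{def}
A Banach space $E$ is a \emph{TMIB of class $*-\dagger$} on $\RR^n$ when
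\begin{itemize}
\item[(a)] $\Sg(\RR^n)\hookrightarrow E\hookrightarrow\Sgd(\RR^n)$;
\item[(b)] all $T_x$ and $M_\xi$ map $E$ into itself (boundedly, by the closed
graph theorem);
\item[(c)] $\omega_E(x)=\|T_x\|_{\mathcal L(E)}$ is $\dagger$-admissible and
$\nu_E(\xi)=\|M_{-\xi}\|_{\mathcal L(E)}$ is $*$-admissible.
\end{itemize}
\end{definition}

By (a) and (c), the mapping $z\mapsto U_zf\in E$ is continuous for every $f\in E$.
In particular $\omega_E$ and $\nu_E$ are lower semicontinuous, hence measurable.
By (a), the dual $E'$ consists of those $f\in\Sgd$ for which
\[
\|f\|_{E'}=\sup\{|\langle f,\varphi\rangle|\;|\;\varphi\in\Sg,\ \|\varphi\|_E\leq1\}
\]
is finite. All vector-valued integrals below are absolutely convergent integrals
of continuous functions with values in a Banach space.

\begin{proposition}\label{average}
Let $X$ be a TMIB of class $*-\dagger$ on $\RR^{n+m}$, $n\geq0$, and let
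$g,h\in\Sg(\RR^m)$. For every $u\in X$,
\begin{equation}\label{key}
(R_hu)\otimes g=\iint_{\RR^{2m}}V_{\bar h}g(x,\xi)\,M_{(0,\xi)}T_{(0,x)}u\,dx\,d\xi .
\end{equation}
In particular, $u\mapsto(R_hu)\otimes g$ is a bounded operator on $X$.
\end{proposition}

\begin{proof}
By Lemma \ref{decay} the integral defines a bounded operator on $X$. Both sides
are therefore continuous from $X$ into $\Sgd$, and we may assume that $u\in\Sg$.
The integral can then be evaluated pointwise, as one sees by pairing it with a
test function and using Fubini's theorem. Since $V_{\bar h}g(x,\cdot)$ is the
Fourier transform of $g\,T_xh$, its value at $(t,s)$ is
\begin{equation}\label{pointwise}
\begin{split}
\iint V_{\bar h}g(x,\xi)e^{2\pi i\xi\cdot s}u(t,s-x)\,d\xi\,dx
&=\int g(s)h(s-x)u(t,s-x)\,dx\\
&=R_hu(t)\,g(s).
\end{split}
\end{equation}
This is \eqref{key}.
\end{proof}

Now let $n\geq1$ and $0\neq g\in\Sg(\RR^m)$. The \emph{slice} of $Y=X$ or $Y=X'$
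is the normed space
\[
Y_g=\{f\in\Sgd(\RR^n)\;|\;f\otimes g\in Y\},\qquad\|f\|_{Y_g}=\|f\otimes g\|_Y .
\]

\begin{proposition}\label{slice}
Let $X$ be a TMIB of class $*-\dagger$ on $\RR^{n+m}$ and let
$g,h\in\Sg(\RR^m)$ be nonzero.
\begin{itemize}
\item[(i)] $X_g$ is a TMIB of class $*-\dagger$, and $X_g=X_h$ with equivalent
norms.
\item[(ii)] $\omega_{X_g}(x)\leq\omega_X(x,0)$ and
$\nu_{X_g}(\xi)\leq\nu_X(\xi,0)$.
\item[(iii)] $(X_g)'=(X')_h$ with equivalent norms.
\end{itemize}
\end{proposition}

\begin{proof}
Proposition \ref{average} says that $R_k:X\to X_h$ is bounded for every test
function $k$. Put $g^\circ=\bar g/\|g\|_{L^2}^2$, so that
$R_{g^\circ}(f\otimes g)=f$. The composition
\[
X_g\xrightarrow{\ \cdot\,\otimes g\ }X\xrightarrow{\ R_{g^\circ}\ }X_h
\]
is then a bounded inclusion, and $X_g=X_h$ by symmetry. For $h=g$ it exhibits
$X_g$ as a retract of $X$. Hence $X_g$ is complete, and it has
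$R_{g^\circ}\Sg(\RR^{n+m})=\Sg(\RR^n)$ as a dense subspace. The inclusions
$\Sg\subseteq X_g\subseteq\Sgd$ are continuous because $\cdot\otimes g$ is
continuous on $\Sg$ and $R_{g^\circ}$ is continuous on $\Sgd$. This gives (a) of
Definition \ref{def}. Conditions (b) and (c), and assertion (ii), follow from
$T_xf\otimes g=T_{(x,0)}(f\otimes g)$ and
$M_\xi f\otimes g=M_{(\xi,0)}(f\otimes g)$.

For (iii), let $f\in\Sgd(\RR^n)$ and let $\Phi$ and $\chi$ be test functions. By
\eqref{transpose},
\[
\langle f\otimes h,\Phi\rangle=\langle f,R_h\Phi\rangle,\qquad
\langle f,\chi\rangle=\langle f\otimes h,\chi\otimes h^\circ\rangle .
\]
As $R_h:X\to X_g$ is bounded, the first identity gives
$\|f\otimes h\|_{X'}\leq C\|f\|_{(X_g)'}$. As $X_{h^\circ}=X_g$, the second gives
$\|f\|_{(X_g)'}\leq C\|f\otimes h\|_{X'}$. Infinite values are allowed in both
inequalities, so (iii) follows.
\end{proof}

We turn to tensor products. The next result contains \cite[Theorem 3.6]{DPPV};
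it is not needed in Section \ref{MS}.

\begin{theorem}\label{tensor}
Let $E$ and $F$ be TMIB of class $*-\dagger$ on $\RR^{d_1}$ and $\RR^{d_2}$, and
let $X$ be $E\hat\otimes_\epsilon F$ or $E\hat\otimes_\pi F$. The inclusion of
$D=\Sg(\RR^{d_1})\otimes\Sg(\RR^{d_2})$ into $\Sgd(\RR^{d_1+d_2})$ extends to a
continuous injection of $X$. It makes $X$ a TMIB of class $*-\dagger$ with
$\omega_X=\omega_E\otimes\omega_F$ and $\nu_X=\nu_E\otimes\nu_F$.
\end{theorem}

\begin{proof}
For both tensor norms, the norm of a tensor product of two vectors, two bounded
functionals or two bounded operators is the product of the norms \cite{Ry}. So
$D$ is dense in $X$, and translations and modulations extend from $D$ to strongly
continuous groups on $X$ with the stated norms, which are admissible. Moreover,
each product test function $h=h_1\otimes h_2$ defines a bounded functional
$\langle\cdot,h\rangle$ on $X$. For product test functions $g$ and $h$ we have
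\begin{equation}\label{keytensor}
\langle u,h\rangle g=\int V_{\bar h}g(z)\,U_zu\,dz\quad\text{in }X,\qquad u\in X.
\end{equation}
Indeed, for $u=e\otimes f$ this is the tensor product of the formulas \eqref{key}
for $E$ and $F$ with $n=0$, and both sides are continuous in $u$.

Fix a real product test function $\gamma$ with $\|\gamma\|_{L^2}=1$. For
$\Phi\in\Sg(\RR^{d_1+d_2})$ and $u\in X$ set
\[
I\Phi=\int V_\gamma\Phi(z)\,U_z\gamma\,dz\in X,\qquad
\langle Ju,\Phi\rangle=\int V_\gamma\Phi(z)\,\langle u,U_z\gamma\rangle\,dz .
\]
Since $\langle u,U_z\gamma\rangle=\langle T_{-x}M_\xi u,\gamma\rangle$, Lemma
\ref{decay} shows that $I:\Sg\to X$ and $J:X\to\Sgd$ are continuous. By
\eqref{pointwise} with $n=0$, the function $\int V_\gamma\Phi(z)U_z\gamma\,dz$
equals $\Phi$ pointwise. Thus $Ju=u$ for $u\in D$, and in turn $JI\Phi=\Phi$. By
density, $J$ commutes with translations and modulations, and
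$\langle Ju,h\rangle=\langle u,h\rangle$ for product test functions $h$. It
remains to show that $J$ is injective: once $X$ is identified with $J(X)$, the
mapping $I$ is the inclusion of $\Sg$, whose range contains $D$.

Let $Ju=0$, so that the left side of \eqref{keytensor} always vanishes. Take
$g=U_{(y,\eta)}\gamma$ and $h=\bar g$. A substitution gives
$V_gg(x,\xi)=e^{2\pi i(x\cdot\eta-y\cdot\xi)}V_\gamma\gamma(x,\xi)$. As $y$ and
$\eta$ are arbitrary, the continuous integrable function
$z\mapsto V_\gamma\gamma(z)U_zu$ has zero Fourier transform. It therefore
vanishes identically, and its value at $z=0$ is $u$.
\end{proof}

\begin{remark}
Only the first sentence of the proof refers to the choice of norm. Theorem
\ref{tensor} thus holds for every uniform crossnorm.
\end{remark}

\section{Generalized modulation spaces}\label{MS}

From here on $*=\dagger$ and $M_p=A_p$. We write $\Sy$ for $\mathcal S^*_*$ and
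speak of TMIB of class $*$. For an ultradistribution $G$ on $\RR^{2d}$ let
$\check G_2(x,\xi)=G(x,-\xi)$. If $F$ is a TMIB on $\RR^{2d}$, then $\check F_2'$
is the space of all $G$ with $\check G_2\in F'$, normed by $\|\check G_2\|_{F'}$.

\subsection{Short-time Fourier transform}
For $\Phi\in\Sy(\RR^{2d})$ define
\[
W\Phi(x,\xi)=\int_{\RR^d}\Phi(t,t-x)e^{-2\pi it\cdot\xi}\,dt .
\]
This is a measure preserving linear change of variables followed by a partial
Fourier transform. Both are automorphisms of $\Sy(\RR^{2d})$. For the first, use
the chain rule. For the second, note that our conditions on $M_p$ allow the norms
$\sigma_\tau(\Phi)$ to be replaced by
$\sup_{\alpha,x}\tau^{|\alpha|}e^{M(\tau|x|)}
\sigma_{\tau'}(\partial_x^\alpha\Phi(x,\cdot))/M_{|\alpha|}$, and apply the
continuity of the Fourier transform on $\Sy(\RR^d)$ to
$\partial_x^\alpha\Phi(x,\cdot)$; the case $*=\emptyset$ is classical.
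Parseval's formula reads
\begin{equation}\label{parseval}
\langle\Phi,\Psi\rangle=\langle(W\Phi)\check{\ }_{\!2},W\Psi\rangle,
\qquad\Psi\in\Sy(\RR^{2d}),
\end{equation}
and we use it to extend $W$ to an automorphism of $\Syd(\RR^{2d})$.

Straight from the definition of $W$,
\begin{gather}
V_gf=W(f\otimes\bar g),\label{factor}\\
WT_{(a,b)}=M_{(0,-a)}T_{(a-b,0)}W,\qquad
WM_{(a,b)}=M_{(-b,0)}T_{(0,a+b)}W\label{intertwine}
\end{gather}
on test functions. By density these identities hold on ultradistributions. For
\eqref{factor} this uses the standard fact that
$V_g:\Syd(\RR^d)\to\Syd(\RR^{2d})$ is continuous \cite[Subsection 2.3]{DV}, which
serves only to identify $W(f\otimes\bar g)$ with the usual STFT.

\subsection{The main theorem}
Let $F$ be a TMIB of class $*$ on $\RR^{2d}$ and $0\neq g\in\Sy(\RR^d)$. As in
\cite{DPPV}, for $Y=F$ or $Y=\check F_2'$ let
\[
\MM^Y=\{f\in\Syd(\RR^d)\;|\;V_gf\in Y\},\qquad\|f\|_{\MM^Y}=\|V_gf\|_Y .
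\]

\begin{theorem}[{\cite[Theorem 4.8]{DPPV}}]\label{main}
Up to equivalence of norms, $\MM^F$ and $\MM^{\check F_2'}$ do not depend on $g$.
Moreover:
\begin{itemize}
\item[(i)] $\MM^F$ is a TMIB of class $*$ on $\RR^d$.
\item[(ii)] For every choice of $g$ and all $x\in\RR^d$,
\[
\omega_{\MM^F}(x)\leq\omega_F(x,0)\nu_F(0,x),\qquad
\nu_{\MM^F}(x)\leq\omega_F(0,-x).
\]
\item[(iii)] The strong dual of $\MM^F$ is $\MM^{\check F_2'}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X=W^{-1}F$, with $\|u\|_X=\|Wu\|_F$. Since $W$ is an automorphism of $\Sy$
and of $\Syd$, the relations \eqref{intertwine} show that $X$ is a TMIB of class
$*$. With $b=0$ they give
\[
\omega_X(x,0)\leq\omega_F(x,0)\nu_F(0,x),\qquad\nu_X(x,0)=\omega_F(0,-x).
\]
By \eqref{parseval}, $X'=W^{-1}\check F_2'$ isometrically. So \eqref{factor}
yields
\[
\MM^F=X_{\bar g},\qquad\MM^{\check F_2'}=(X')_{\bar g},
\]
with equality of norms. All assertions are now those of Proposition \ref{slice}.
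\end{proof}

\begin{remark}
The adjoint STFT is $V_h^*=R_hW^{-1}$. Transported to $F$, Proposition
\ref{average} therefore states that $V_gV_h^*$ is bounded, which is the TMIB case
of \cite[Proposition 4.4]{DPPV}. The corresponding estimate on dual spaces, an
ingredient of the original proof, is not used here.
\end{remark}

\section{More on modulation spaces and tensor products}\label{more}

Slicing undoes tensoring, and this gives a converse to Theorem \ref{main}(i).

\begin{proposition}\label{converse}
For every TMIB $E$ of class $*$ on $\RR^d$ there is a TMIB $F$ of class $*$ on
$\RR^{2d}$ such that $E=\MM^F$, with equality of norms when $\|g\|_{L^2}=1$.
\end{proposition}

\begin{proof}
By Theorem \ref{tensor}, $X=E\hat\otimes_\pi L^2(\RR^d)$ is a TMIB of class $*$.
So is $F=WX$, because \eqref{intertwine} shows that $T_{(x,0)}$, $T_{(0,x)}$,
$M_{(x,0)}$ and $M_{(0,x)}$ on $F$ correspond to $T_{(0,-x)}$, $M_{(x,0)}$,
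$M_{(x,-x)}$ and $T_{(-x,-x)}$ on $X$. For $\chi\in\Sy(\RR^d)$ we have
$\|\chi\|_{\MM^F}=\|\chi\otimes\bar g\|_X=\|\chi\|_E\|g\|_{L^2}$. Two TMIB whose
norms are proportional on test functions coincide.
\end{proof}

The introduction of \cite{FPP} asks when a Wiener amalgam space with a TMIB as
local component and a weighted $L^p$ space as global component is a generalized
modulation space, and that paper settles the case $p=1$. It also shows that these
amalgam spaces are TMIB for all $1\leq p<\infty$. Proposition \ref{converse} thus
gives a positive answer in this whole range, although with a space $F$ that is
built from the amalgam space itself.

\end{document}
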